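\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cex}{\mathbb{C}_{\textup{ex}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\z}{\mathsf{z}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\mix}{mix}

\title[The Presentation Axiom without choice]{The Presentation Axiom and Boolean exact completions without choice}
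\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use full diagrams of countably-valued functions to construct a well-pointed topos with a natural numbers object which has enough projectives and does not satisfy the Axiom of Choice. We deduce that the Presentation Axiom, even together with choice for well-ordered families, does not imply Choice in Zermelo--Fraenkel set theory with a class of atoms. The same holds in each of the three theories obtained from ZF by deleting Foundation, Replacement or Power Set. For all these theories this answers a question going back to Blass. For ZF itself the question remains open.
\end{abstract}

\maketitle

\section{Introduction}

A set is \emph{projective} if every surjection onto it has a section. The Axiom of Choice says that all sets are projective. The \emph{Presentation Axiom} only asks that every set be a surjective image of a projective one, so that the category of sets is an exact completion. Aczel introduced it in constructive set theory~\cite{Aczel1978}, and Blass studied it over classical logic in connection with projective abelian groups~\cite{Blass1979}. It implies Dependent Choice. Blass proved that it implies the full Axiom of Choice in the presence of his principle of small violations of choice, which holds in all ordinary permutation models and symmetric forcing extensions. The usual methods therefore cannot separate the two axioms. Whether they are equivalent over classical logic was left open, see also~\cite{Rathjen2006}. To our knowledge it has remained open for ZF, for set theory with atoms and for well-pointed toposes.

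The present paper gives a negative answer in the last two cases, assuming only that ZF is consistent. We construct a well-pointed topos with a natural numbers object and enough projectives in which Choice fails (Theorem~\ref{thm:topos}). In particular, adding excluded middle to Palmgren's constructive theory of the category of sets~\cite{Palmgren2012} does not yield Lawvere's theory. This topos is the category of sets of a model of ZF with a class of atoms, in which every well-orderable set is projective and the reals cannot be well-ordered (Theorem~\ref{thm:zfu}). We do not settle the question for ZF. We do show that a proof of Choice from the Presentation Axiom in ZF would need all three of Foundation, Replacement and Power Set (Corollary~\ref{cor:wrap}).

Our approach resembles Emmenegger's use of Aczel's Fullness Axiom in the study of exact completions~\cite{Emmenegger2018}, and we apply his criterion for local cartesian closure. Instead of a weakly universal family of functions, he asks for a family of multi-valued functions which refines all others, and then uses the internal logic to extract single-valued ones. In his work this pays off because such families survive the passage to a homotopy category. Here similar families pay off because they survive a negative translation. In a realisability interpretation, a total relation is refined by one with a single value for each realiser, hence with countably many values. The translation preserves this property, and afterwards classical logic selects the value of least index. The same families thus provide both the projectives and the dependent products.

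To make Choice fail, we let realisers depend on no information about a hidden bit, and we interpret falsity as the problem of naming that bit. The resulting classical universe is the product of two halves, and every function from one half to the other has countable image. The reals of the two halves then have incomparable cardinalities.

The closest earlier work is Krivine's classical realisability, and we take several ideas from it. The selection of a least realiser is his proof of the non-extensional axiom of choice, from which he derives Dependent Choice~\cite{Krivine2003,Krivine2012}. He uses a non-trivial Boolean algebra $\gimel 2$ to refute the well-orderability of the reals~\cite{Krivine2012}, and shows that the associated Boolean-valued model has a well-founded quotient~\cite{Krivine2015}. Lemma~\ref{lem:orth} and the first step of Proposition~\ref{prop:wo} are arguments of this kind. Models with finite $\gimel 2$ are studied by Geoffroy~\cite{Geoffroy2018}. The analysis of classical realisability as Friedman's translation~\cite{Friedman1978} followed by intuitionistic realisability is due to Oliva and Streicher~\cite{OlivaStreicher2008}. In Krivine's work one passes from the non-extensional universe to its pure extensional sets. Our contribution is to keep that universe as a projective cover, and to give an interpretation in which, moreover, all well-ordered sets are projective and all sets of rank below $\omega+\omega$ have pure projective covers.

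Section~\ref{sec:full} contains the categorical part of the argument. In Section~\ref{sec:real} we introduce a classical theory with a fullness scheme and prove it consistent. The topos is constructed in Section~\ref{sec:topos}, and the models of set theory in Section~\ref{sec:sets}. No result on classical realisability is used.

\section{Countable fullness}
\label{sec:full}

We first recall what we need about the exact completion $\Cex$ of a category $\C$ with finite limits~\cite{Carboni1995,CarboniVitale1998}. The embedding $\C \to \Cex$ is full and faithful and preserves finite limits. Its image is a \emph{projective cover}: it consists of projectives, and every object is a quotient of one of them. Conversely, an exact category is the exact completion of any of its projective covers. For $X$ in $\C$, the poset $\Sub_{\Cex}(X)$ is the poset reflection of $\C/X$. If $\C$ has disjoint and stable finite sums, then $\Cex$ is a pretopos and the embedding preserves finite sums.

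Given arrows $q \colon Y \to X$ and $p \colon X \to J$, consider commutative diagrams
\begin{equation}\label{eq:full}
\vcenter{\hbox{\xymatrix@C=3em@R=1.8em{
Y \ar[dr]_q & V \ar[l]_f \ar[d]^{v_2} \ar[r]^{v_1} & U \ar[d]^u \\
& X \ar[r]_p & J }}}
\end{equation}
whose square is a weak pullback. One such is a \emph{dependent full diagram} if, for any other one with primed data, there are an arrow $h \colon U' \to U$ over $J$, a weak pullback $U' \leftarrow P \to V$ of $h$ and $v_1$, and an arrow $k \colon P \to V'$ commuting with the arrows to $U'$ and to $Y$.

\begin{theor}[{\cite[Theorem 3.7]{Emmenegger2018}}]\label{thm:emm}
The exact completion of a category with weak finite limits is locally cartesian closed, provided that every composable pair of arrows in that category admits a dependent full diagram.
\end{theor}

For the rest of this section, $\C$ is a coherent category with disjoint finite sums in which every subobject is complemented. Its internal logic is thus classical first-order logic. We assume that $1$ is not initial and that every non-initial object has a global element.

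We also fix a \emph{Peano object} in $\C$. By this we mean an object $N$, an element $0 \colon 1 \to N$ and a mono $N \to N$ disjoint from $0$, such that no proper subobject of $N$ is closed under these two arrows. We further require a partial order on $N$ such that, for every subobject of a product $Z \times N$, it holds internally that each inhabited fibre has a least element.

\begin{defin}\label{def:cfull}
A \emph{countably-valued family} from $X$ to $Y$ is an object $F$ together with a relation $E \hookrightarrow F \times N \times X \times Y$ which is single-valued in the last argument. We write $y \in g[x]$ for $(\exists n)\,E(g,n,x,y)$. The family is \emph{full} if, for every relation $R \hookrightarrow Z \times X \times Y$, it holds internally that for all $t : Z$ there is $g : F$ such that, for all $x$ and $y$,
\begin{equation}\label{eq:refine}
y \in g[x] \Rightarrow R(t,x,y)
\qquad\text{and}\qquad
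R(t,x,y) \Rightarrow (\exists y')\, y' \in g[x].
\end{equation}
We say that $\C$ satisfies \emph{countable fullness} if there is such a family for all $X$ and $Y$.
\end{defin}

\begin{lem}\label{lem:split}
If $\C$ satisfies countable fullness, then every regular epi in $\C$ splits.
\end{lem}

\begin{proof}
Let $q \colon Y \to X$ be a regular epi. Take $Z = 1$ and let $R(x,y)$ be $q(y) = x$. The subobject of $F$ defined by~\eqref{eq:refine} covers $1$, so it has a global element $g$. For each $x$ there is a least $n$ with $(\exists y)\,E(g,n,x,y)$. The corresponding $y$ is unique and satisfies $q(y) = x$. This functional relation is the graph of a section of $q$.
\end{proof}

\begin{lem}\label{lem:dfull}
If $\C$ satisfies countable fullness, then it has dependent full diagrams.
\end{lem}

\begin{proof}
Given $q \colon Y \to X$ and $p \colon X \to J$, take a full countably-valued family $F$ from $X$ to $Y$ and put
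\begin{align*}
U &= \{ (j,g) : J \times F \mid (\forall x)\,( p(x) = j \Rightarrow (\exists y \in g[x])\, q(y) = x ) \},\\
V &= \{ (j,g,y) : U \times Y \mid pq(y) = j \,\land\, y \in g[q(y)] \}.
\end{align*}
Let $u$, $v_1$ and $f$ be the projections and let $v_2 = qf$. The arrow $V \to U \times_J X$ is a regular epi by the definition of $U$. It splits by Lemma~\ref{lem:split}, so the square in~\eqref{eq:full} is a weak pullback.

Given another diagram with primed data, define $R \hookrightarrow U' \times X \times Y$ as the image of $\langle v_1', v_2', f' \rangle$. Then $R(t,x,y)$ implies $q(y) = x$. Since $V' \to U' \times_J X$ is split epic, $p(x) = u'(t)$ implies $(\exists y)\,R(t,x,y)$. Fullness and Lemma~\ref{lem:split} give an arrow $g \colon U' \to F$ such that $g(t)$ satisfies~\eqref{eq:refine} for all $t$. Hence $\langle u', g \rangle$ defines an arrow $h \colon U' \to U$ over $J$.

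Let $P$ be the pullback of $h$ and $v_1$. Its elements are pairs $(t,y)$ with $y \in g(t)[q(y)]$, and these satisfy $R(t,q(y),y)$. So for each of them there is $v' : V'$ with $v_1'(v') = t$ and $f'(v') = y$. One more application of Lemma~\ref{lem:split} gives $k \colon P \to V'$.
\end{proof}

\begin{theor}\label{thm:cat}
If $\C$ satisfies countable fullness, then $\Cex$ is a well-pointed topos with a natural numbers object and enough projectives.
\end{theor}

\begin{proof}
By Lemma~\ref{lem:dfull} and Theorem~\ref{thm:emm}, $\Cex$ is a locally cartesian closed pretopos, and $\C$ is a projective cover of it. By Lemma~\ref{lem:split}, each arrow into $X$ is equivalent to its image in the poset reflection of $\C/X$. Hence $\Sub_{\Cex}(X) \cong \Sub_{\C}(X)$ is a Boolean algebra. Pullback along a regular epi $X \to A$ embeds the Heyting algebra $\Sub_{\Cex}(A)$ into it, so all subobjects in $\Cex$ are complemented. Thus $1 \to 1+1$ is a subobject classifier.

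If two parallel arrows differ, the complement of their equaliser is not initial. It is then covered by a non-initial object of $\C$, so it has a global element. Hence $\Cex$ is well-pointed. Finally, $N$ has the same subobjects in $\Cex$ as in $\C$. It therefore satisfies the Peano postulates in $\Cex$, and in a topos these characterise the natural numbers object~\cite[D5.1]{Johnstone2002}.
\end{proof}

\begin{rem}
Since $\C$ has pullbacks, its dependent full diagrams give rise to weak dependent products in the sense of~\cite{CarboniRosolini2000}, see~\cite[Lemma 3.3]{Emmenegger2018}. It is the multi-valued form, however, that the interpretation below supplies.
\end{rem}

\section{A realisability interpretation}
\label{sec:real}

We use a one-sorted language with equality, a unary predicate $N$ and a constant $\z$. It also has a relation symbol $[\theta]$ for each formula $\theta$ of set theory, and a function symbol for each operation that ZFC defines on all sets. We write the arguments of $[\theta]$ inside the brackets, as in $[x \in u]$.

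Among the operations are the constants $0,1,2,\omega$, the successor $n+1 = n \cup \{n\}$, the ordered pair, the rank $\rk$, and the transitive closure $\tc(x)$ of $\{x\}$. The term $g(n,x)$ denotes the value of $g$ at $(n,x)$ if $g$ is a function defined there, and $0$ otherwise. The term $\mix(i,x,y)$ denotes $x$ if $i = 0$, and $y$ otherwise. We abbreviate
\[
x \prec y \ \text{ for } \ [\rk x < \rk y],
\qquad\qquad
x * y \ \text{ for } \ \mix(\z,x,y).
\]

\begin{defin}\label{def:T}
The classical theory $\T$ has the following axioms. In the schemes, $\varphi$ is any formula of the language and may have parameters.
\begin{enumerate}[label=\textup{(A\arabic*)},ref=\textup{(A\arabic*)}]
\item\label{ax:tr} \emph{Transfer.}
Every sentence $\forall \bar x\,(\alpha_1 \land \dots \land \alpha_k \to \exists \bar y\, \beta)$ which becomes a theorem of ZFC when the brackets are erased. Here the $\alpha_i$ and $\beta$ are atomic and contain neither $N$ nor $\z$, and we allow $k=0$ and $\bar y$ empty.
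\item\label{ax:z}
$[\z \in 2]$, $\ \z \neq 0$ and $\z \neq 1$.
\item\label{ax:N}
$N(0)$, $\ \forall n\,(N(n) \to N(n+1))$, and
\[
\varphi(0) \land \forall n\,(N(n) \land \varphi(n) \to \varphi(n+1)) \to \forall n\,(N(n) \to \varphi(n)).
\]
\item\label{ax:ind}
$\forall x\,(\forall y\,(y \prec x \to \varphi(y)) \to \varphi(x)) \to \forall x\,\varphi(x)$.
\item\label{ax:om}
$\forall k\,([k \in \omega] \to \exists m,n\,(N(m) \land N(n) \land k = m * n))$.
\item\label{ax:full} \emph{Fullness.}
For every $u$ there is $g$ such that $[\dom g \subseteq \omega \times u]$ and
\begin{gather*}
\forall n,x\,\bigl(N(n) \land [(n,x) \in \dom g] \to \varphi(x,g(n,x))\bigr),\\
\forall x,y\,\bigl([x \in u] \land \varphi(x,y) \to \exists n\,(N(n) \land [(n,x) \in \dom g])\bigr).
\end{gather*}
\end{enumerate}
\end{defin}

Transfer does not allow a disjunction in the conclusion, which leaves room for~\ref{ax:z}. It does show that $0 = 1$ implies $\z = 0$. So $\T$ proves $0 \neq 1$, and it refutes every conjunction of bracketed formulas which is refutable in ZFC.

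Our realisers are indices of partial functions on $\omega$ with $\Pi^1_1$ graph. We use the following standard facts~\cite[Chapter 16]{Rogers1967}. There is a partial operation $e \cdot d$ on $\omega$ with $\Pi^1_1$ graph which enumerates these functions and satisfies the $s$-$m$-$n$ theorem, hence also the recursion theorem. The functions include the partial recursive ones and are closed under composition and primitive recursion. The $\Pi^1_1$ relations are closed under both number quantifiers. We write $\lambda d.\,t$ for an index given by the $s$-$m$-$n$ theorem, and $\langle -,- \rangle$ for a recursive pairing bijection with projections $e \mapsto e_0, e_1$. Triples and threefold conjunctions associate to the right.

Take $\bot,\land,\to,\forall,\exists$ as primitive, with $\lnot\varphi$ defined as $\varphi \to \bot$. For $i \in \{0,1\}$, $e \in \omega$ and a formula $\varphi$ with sets as parameters, define $e \Vdash_i \varphi$ in ZFC as follows. Terms have their usual values, and $\z$ has the value $i$.
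\[
\begin{array}{lcl}
e \Vdash_i \bot & \text{iff} & e = i,\\
e \Vdash_i N(a) & \text{iff} & e = a,\\
e \Vdash_i a = b & \text{iff} & a = b,\\
e \Vdash_i [\theta(\bar a)] & \text{iff} & \theta(\bar a),\\
e \Vdash_i \varphi \land \psi & \text{iff} & e_0 \Vdash_i \varphi \text{ and } e_1 \Vdash_i \psi,\\
e \Vdash_i \varphi \to \psi & \text{iff} & \text{for all } d \Vdash_i \varphi,\ e \cdot d \text{ is defined and } e \cdot d \Vdash_i \psi,\\
e \Vdash_i \forall x\,\varphi(x) & \text{iff} & e \Vdash_i \varphi(a) \text{ for every set } a,\\
e \Vdash_i \exists x\,\varphi(x) & \text{iff} & e \Vdash_i \varphi(a) \text{ for some set } a.
\end{array}
\]
A formula is \emph{valid} if a single number realises it for all values of its free variables and for \emph{both} values of $i$. These are the usual clauses for number realisability with uniform quantifiers, except that $\bot$ is treated as an atomic formula. The usual soundness argument therefore shows that validity is preserved by deduction in minimal logic with equality. Clearly $\bot$ is not valid.

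\begin{theor}\label{thm:con}
If ZF is consistent, then so is $\T$.
\end{theor}

\begin{proof}
Let $\varphi^\circ$ be the G\"odel--Gentzen translation of $\varphi$, obtained by putting $\lnot\lnot$ before existential quantifiers and atomic formulas other than $\bot$. Minimal logic proves $\lnot\lnot\varphi^\circ \to \varphi^\circ$, and classical deductions translate into minimal ones~\cite[Section 2.3]{TroelstraVanDalen1988}. We show that ZFC proves the validity of the translation of each axiom of $\T$. An inconsistency in $\T$ would then give a proof in ZFC that $\bot$ is valid, and hence an inconsistency in ZF.

In the schemes put $\psi = \varphi^\circ$. Minimal logic proves $\alpha \to \lnot\lnot\alpha$, and it derives $\lnot\lnot\alpha \to \chi^\circ$ from $\alpha \to \chi^\circ$. Consequently, it is enough to validate each axiom as it is written, with $\psi$ in place of $\varphi$, and we may put $\lnot\lnot$ before the conclusion of~\ref{ax:om}.

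For~\ref{ax:tr}, if the premises are realised then they are true, and $0$ realises the conclusion. For~\ref{ax:z}, any number realises $[\z \in 2]$, and $\lambda d.\,j$ realises $\z = j \to \bot$ for $j = 0,1$. The axioms~\ref{ax:N} are realised by zero, successor and primitive recursion.

For~\ref{ax:ind}, the recursion theorem gives $r$ with $r \cdot d \simeq d \cdot (\lambda c.\, r \cdot d)$. If $d$ realises the premise, then induction on the rank of $a$ shows that $r \cdot d$ is defined and realises $\psi(a)$.

For~\ref{ax:om}, write $a_d(m,n) \simeq d \cdot \langle m,n,0 \rangle$ and define
\[
\rho(d) =
\begin{cases}
0 & \text{if } \exists m\,\forall n\ \, a_d(m,n) = 0,\\
1 & \text{if } \exists n\,\forall m\ \, a_d(m,n) = 1.
\end{cases}
\]
The two cases exclude each other, because every row of a matrix meets every column. So $\rho$ is a partial function with $\Pi^1_1$ graph. Suppose that $k \in \omega$ and
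\[
d \Vdash_i \lnot\, \exists m,n\,(N(m) \land N(n) \land k = m * n).
\]
If $i = 0$, then $\langle k,n,0 \rangle$ realises the existential formula for every $n$, so $a_d(k,n) = 0$ for every $n$. If $i = 1$, then in the same way $a_d(m,k) = 1$ for every $m$. In both cases $\rho(d) = i$, that is, $\rho(d) \Vdash_i \bot$. Thus an index of $\rho$ realises the doubly negated conclusion.

For~\ref{ax:full}, fix $i$, $u$ and the parameters, and put
\[
D = \{ (n,x) \in \omega \times u \mid n \Vdash_i \psi(x,y) \text{ for some } y \}.
\]
By Collection and Choice there is a function $g$ on $D$ such that $n \Vdash_i \psi(x,g(n,x))$ for all $(n,x) \in D$. With this witness the three clauses are realised by $0$, by $\lambda c.\,c_0$ and by $\lambda c.\,\langle c_1,0 \rangle$, respectively. The function $g$ depends on $i$, $u$ and the parameters, but these realisers do not.
\end{proof}

\section{A topos without choice}
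\label{sec:topos}

From now on we assume that ZF is consistent and fix a model $M$ of $\T$. A \emph{class} is a subset of $M$ definable with parameters. For $u \in M$ put
\[
|u| = \{ x \in M \mid [x \in u] \}.
\]
A class is \emph{bounded} if it is contained in some $|u|$. Let $\C$ be the category of bounded classes and of the functions between them that are definable with parameters. For $g,x \in M$ put
\[
g[x] = \{ g(n,x) \mid n \in N,\ [(n,x) \in \dom g] \}.
\]

\begin{lem}\label{lem:C}
The category $\C$ and the class $N$ satisfy the assumptions of Section~\ref{sec:full}, and $\C$ satisfies countable fullness.
\end{lem}

\begin{proof}
By Transfer, pairing is a bijection $|u| \times |v| \to |u \times v|$, and we have $x \in |\{x\}|$ and $|u| \cup |v| \subseteq |u \cup v|$. Also $0 \neq 1$. Hence finite limits, images, finite unions, complements and disjoint sums exist in $\C$ and are computed as for sets. The internal logic of $\C$ is truth in $M$. Every non-empty object has a global element because parameters are allowed.

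Induction gives $N \subseteq |\omega|$, so the Peano postulates follow from Transfer and~\ref{ax:N}. We claim that
\begin{equation}\label{eq:dich}
[m \in n] \quad\text{or}\quad [n \subseteq m] \qquad \text{for all } m,n \in N.
\end{equation}
We use induction on $n$. The second alternative holds for $n = 0$. For $n+1$, either $m = 0$ and the first alternative holds, or $m = m'+1$ with $m' \in N$ and we apply Transfer to the alternative that holds for $m'$ and $n$.

Order $N$ by $[m \subseteq n]$, and let $S \subseteq N$ be a class with no least element. Then $0$ is a lower bound of $S$. Suppose that $n$ is a lower bound and $m \in S$. If $[m \in n+1]$, then $[m \subseteq n]$, so $m = n$ would be least in $S$. Hence $[n+1 \subseteq m]$ by~\eqref{eq:dich}. By induction every element of $N$ is a lower bound of $S$, and so $S$ is empty.

Finally, let $X \subseteq |u|$ and $Y \subseteq |v|$. Put $F = |\Pow((\omega \times u) \times v)|$, and let $E(g,n,x,y)$ say that $[(n,x) \in \dom g]$ and $y = g(n,x)$. Given $R$ and $t$ as in Definition~\ref{def:cfull}, apply~\ref{ax:full} to the formula $R(t,x,y)$. This gives $g \in M$ satisfying~\eqref{eq:refine}. Let $g'$ be the value in $M$ of the operation
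\[
\{ ((n,x),g(n,x)) \mid (n,x) \in \dom g \cap (\omega \times u),\ g(n,x) \in v \}.
\]
Then $g' \in F$. Since $g[x] \subseteq |v|$ for all $x$, Transfer gives $g'[x] = g[x]$, so $g'$ satisfies~\eqref{eq:refine} too.
\end{proof}

The two halves of $M$ are the classes
\[
M_0 = \{ x \mid x = x * 0 \}
\qquad\text{and}\qquad
M_1 = \{ x \mid x = 0 * x \}.
\]
By Transfer, $x \mapsto (x * 0, 0 * x)$ is a bijection $M \to M_0 \times M_1$ with inverse $*$, and both its components map $|u|$ into $|u \cup \{0\}|$. The \emph{reals of $M_i$} form the bounded class $R_i = M_i \cap |\Pow(\omega)|$.

\begin{lem}\label{lem:orth}
Let $\{i,j\} = \{0,1\}$, let $A \subseteq M_i$ be a bounded class and let $f \colon A \to M_j$ be definable. Then the image of $f$ is contained in the image of a definable function on $N$, and it omits an element of $R_j$.
\end{lem}

\begin{proof}
Suppose $i = 0$. By~\ref{ax:full} there is $g$ such that for each $x \in A$ we have $f(x) = g(n,x)$ for some $n \in N$. Since $x \in M_0$ and $f(x) \in M_1$,
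\[
f(x) \;=\; 0 * g(n, x * 0) \;=\; 0 * g(n,0).
\]
The last equality is an instance of Transfer. Indeed, in ZFC both sides are $0$ when the first argument of $\mix$ is $0$, and both are $g(n,0)$ otherwise. This proves the first claim.

Let $d$ be the value in $M$ of the operation $\{ n \in \omega \mid n \notin g(n,0) \}$. Then $0 * d \in R_1$. By Cantor's argument, ZFC proves
\[
n \in \omega \,\land\, \mix(b,0,d) = \mix(b,0,g(n,0)) \;\to\; b = 0 .
\]
So if $0 * d$ were a value of $f$, Transfer would give $\z = 0$, against~\ref{ax:z}.

For $i = 1$ exchange the two arguments of $*$. The last step then uses $[\z \in 2]$ to obtain $\z = 1$.
\end{proof}

\begin{theor}\label{thm:topos}
The category $\Cex$ is a well-pointed topos with a natural numbers object and enough projectives, and it does not satisfy the Axiom of Choice.
\end{theor}

\begin{proof}
The first part follows from Lemma~\ref{lem:C} and Theorem~\ref{thm:cat}. A mono $R_1 \to R_0$ in $\Cex$ would be a definable injection. Its inverse would map a bounded subclass of $M_0$ onto $R_1$, contradicting Lemma~\ref{lem:orth}. For the same reason there is no mono $R_0 \to R_1$. But in a well-pointed topos with Choice every object can be well-ordered, so of any two objects one embeds into the other.
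\end{proof}

\section{Models of set theory}
\label{sec:sets}

We now realise $\Cex$ as the category of sets of a model of set theory. By ZFU we mean ZF with atoms, formulated with the schemes of Separation, Collection and $\in$-induction. The atoms are not required to form a set, and in our model they form a proper class. The construction is the usual extensional collapse, cf.~\cite{Friedman1973}, except that each element of $M$ is also kept as an atom.

For $s \in M$ let $\ext(s)$ be the class of those $x$ such that $[(n,x) \in s]$ for some $n \in N$.

\begin{lem}\label{lem:ext}
Each class $\ext(s)$ is bounded. The subclasses of $|u|$ are exactly the classes $\ext(s)$ with $s \in |\Pow(\omega \times u)|$.
\end{lem}

\begin{proof}
Transfer gives $\ext(s) \subseteq |\tc(s)|$, and $\ext(s) \subseteq |u|$ if $[s \subseteq \omega \times u]$. Given a class $A \subseteq |u|$, apply~\ref{ax:full} with $\varphi(x,y)$ the formula $x \in A$. Then $A = \ext(\dom g)$.
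\end{proof}

In particular, we can quantify over bounded classes in the language of $\T$.

A \emph{code} is either an \emph{atom code} $(0,x)$ or a \emph{set code} $(1,s)$. For codes $c$ and $d$ write $d \mathrel{\varepsilon} c$ if $c = (1,s)$ and $d \in \ext(s)$. By Transfer, $d \mathrel{\varepsilon} c$ implies $d \prec c$, and every class $|\tc(x)|$ contains the $\varepsilon$-elements of the codes in it.

Two codes \emph{match along} a relation $B$ if they are the same atom code, or if both are set codes and each $\varepsilon$-element of either is $B$-related to an $\varepsilon$-element of the other, in the appropriate order. A \emph{bisimulation} is a bounded class $B$ of pairs of codes all of which match along $B$. Write $c \approx d$ if some bisimulation contains $(c,d)$.

The relation $\approx$ is definable. It is an equivalence relation, because the identity on the codes in $|\tc(c)|$ is a bisimulation, and bisimulations are closed under converse and composition. Moreover,
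\begin{equation}\label{eq:bisim}
c \approx d \quad\text{if and only if}\quad c \text{ and } d \text{ match along } \approx .
\end{equation}
The forward direction is immediate. For the converse, restrict $\approx$ to the codes in $|\tc((c,d))|$ and add the pair $(c,d)$. The result is a bisimulation.

Let $\U$ be the structure of codes modulo $\approx$, with $c \in d$ if $c \approx c' \mathrel{\varepsilon} d$ for some $c'$. We identify $x \in M$ with the atom $(0,x)$.

\begin{prop}\label{prop:U}
The structure $\U$ is a model of ZFU, and its schemes hold for all relations on $\U$ that are definable in $M$. The sets of atoms of $\U$ are the bounded classes. They are projective, and every set is a surjective image of one of them.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ext}, a collection of elements of $\U$ is the extension of a set exactly when it is the image of a bounded class of codes. This gives Separation and the description of the sets of atoms. Extensionality follows from~\eqref{eq:bisim}, and $\in$-induction from~\ref{ax:ind}.

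Pairing holds because $c,d \in |\{c,d\}|$. Union holds because $|\tc(c)|$ contains the $\varepsilon$-elements of the $\varepsilon$-elements of $c$. By Lemma~\ref{lem:ext}, every subset of the set coded by $c$ has a code in $|\{1\} \times \Pow(\omega \times \tc(c))|$, so Power Set follows by Separation.

For Collection, suppose that for each $x \mathrel{\varepsilon} c$ there is a code $y$ with $\varphi(x,y)$. Apply~\ref{ax:full} to $\tc(c)$ and to the formula ``$y$ is a code and $\varphi(x,y)$''. The union of the classes $g[x]$ consists of codes and contains a witness for each $x \mathrel{\varepsilon} c$. It is bounded, being contained in $|\tc(g) \cup \{0\}|$.

It follows that a function on a set of $\U$ which is definable in $M$ belongs to $\U$. In particular $N$, with $0$ and the successor, is a Peano system in $\U$. By Replacement this gives Infinity and a bijection $N \cong \omega$.

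Let $S$ be the set coded by $c$, and let $B$ be the bounded class of $\varepsilon$-elements of $c$, regarded as a set of atoms. Sending each of them to the element it codes is a surjection $B \to S$. If $S \to A$ is a surjection onto a set of atoms, then the composite $B \to A$ is a surjection in $\C$. It splits by Lemma~\ref{lem:split}, and hence so does $S \to A$.
\end{proof}

Thus $\C$ is a projective cover of the category of sets of $\U$, and this category is equivalent to $\Cex$. From here on we reason in $\U$.

\begin{lem}\label{lem:pure}
The set $|\omega|$ is countable. If $[u \neq 0]$, then $|\Pow(u)|$ injects into the set of functions $|u| \to \omega$.
\end{lem}

\begin{proof}
The first claim follows from~\ref{ax:om}. Let $\chi(x,s)$ be the operation with value $1$ if $x \in s$ and $0$ otherwise. Send $s \in |\Pow(u)|$ to the function $\chi(-,s) \colon |u| \to |\omega|$. In ZFC, for any subsets $s,t$ of a non-empty set $u$ there is $x \in u$ such that $\chi(x,s) = \chi(x,t)$ implies $s = t$. So, for $s,t \in |\Pow(u)|$, Transfer gives $x \in |u|$ with $[\chi(x,s) = \chi(x,t) \to s = t]$. If the two functions agree at this $x$, Transfer gives $s = t$.
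\end{proof}

\begin{prop}\label{prop:wo}
In $\U$ every well-orderable set is projective, and there is an uncountable subset of $\Pow(\omega)$ all of whose well-orderable subsets are countable.
\end{prop}

\begin{proof}
We first show that for some $i$ every subset of $M_i$ is well-orderable. For a formula $\theta$ of set theory with parameters in $M$, and for $i = 0,1$, we have
\begin{equation}\label{eq:atom}
[\z = i \to \theta] \quad\text{or}\quad [\z = i \to \lnot\theta].
\end{equation}
Indeed, let $k$ be the value of the operation that gives $0$ if $\theta$ holds and $1$ otherwise. By~\ref{ax:om}, $k = m_0 * m_1$ with $m_0,m_1 \in N$. Transfer yields the first alternative if $m_i = 0$, and the second if $m_i$ is a successor.

Write $x \prec_i y$ for $[\z = i \to \rk x < \rk y]$. If $x_0 \prec_0 y_0$ and $x_1 \prec_1 y_1$, then $x_0 * x_1 \prec y_0 * y_1$. Suppose that for both values of $i$ there were a non-empty class $K_i$ with no $\prec_i$-minimal element. Then $\{ x_0 * x_1 \mid x_0 \in K_0,\ x_1 \in K_1 \}$ would have no $\prec$-minimal element, against~\ref{ax:ind}. So one of the two relations is well-founded. We assume it is $\prec_0$, the other case being symmetric.

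Let $A \subseteq M_0 \cap |u|$. By Transfer there is $w$ with [$w$ is an injection of $u$ into the ordinals]. For $x,y \in A$ put $x < y$ if $w(x) \prec_0 w(y)$. This relation is well-founded. If neither $x < y$ nor $y < x$, then~\eqref{eq:atom} and Transfer give $x * 0 = y * 0$, that is, $x = y$. So $<$ is a well-order of $A$.

Next, both $R_0$ and $R_1$ are uncountable. If $m,n \in N$ and $0 * m = 0 * n$, then $[m \in n]$ would give $\z = 0$, and so would $[n \in m]$. Hence $m = n$ by~\eqref{eq:dich}. So $N$ injects into $M_1$, and Lemma~\ref{lem:orth} shows that $R_0$ is not countable. The argument for $R_1$ is symmetric.

Since $R_0$ is well-orderable, $\omega_1$ injects into $M_0$. It follows that
\begin{equation}\label{eq:small}
\text{every function from a subset of $M_1$ to a well-ordered set has countable image.}
\end{equation}
Otherwise some subset of $M_1$ would map onto a copy of $\omega_1$ in $M_0$, against Lemma~\ref{lem:orth}. In particular all well-orderable subsets of $R_1$ are countable. By Lemma~\ref{lem:pure}, $R_1$ injects into $\Pow(\omega)$. This proves the second claim.

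For the first claim, let $W$ be well-ordered and let $\pi \colon P \to W$ be a surjection from a set of atoms. Identify $P$ with a subset of $A_0 \times A_1$, where $A_i \subseteq M_i$ are sets. For $a \in A_0$, the set $W_a = \{ \pi(a,b) \mid (a,b) \in P \}$ is countable by~\eqref{eq:small}. As $A_0$ is projective, we can choose for each $a$ a surjection from a subset of $N$ onto $W_a$. Then $W$ is a surjective image of a subset of $A_0 \times N$. The latter set is well-orderable, so $W$ injects into it. Hence $W$ is in bijection with a set of atoms, and it is projective.
\end{proof}

Propositions~\ref{prop:U} and~\ref{prop:wo} together give the following.

\begin{theor}\label{thm:zfu}
If ZF is consistent, then so is ZFU together with the Presentation Axiom, choice for well-ordered families, and the statement that $\Pow(\omega)$ cannot be well-ordered.
\end{theor}

\begin{rem}
The free module on a projective set is projective. So in $\U$ the modules over any ring have enough projectives, and in particular so do abelian groups. The existence of enough projective abelian groups, also studied in~\cite{Blass1979}, therefore does not imply Choice in ZFU.
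\end{rem}

We conclude by removing the atoms.

\begin{corol}\label{cor:wrap}
If ZF is consistent, then the Presentation Axiom together with choice for well-ordered families does not imply the Axiom of Choice over any of the following theories.
\begin{enumerate}
\item\label{wrap:f} ZF without Foundation.
\item\label{wrap:r} ZF without Replacement, that is, Zermelo set theory with Foundation.
\item\label{wrap:p} ZF without Power Set, even with Collection and the existence of $\Pow(\omega)$.
\end{enumerate}
\end{corol}

\begin{proof}
Let $S \subseteq \Pow(\omega)$ be as in Proposition~\ref{prop:wo}, and let $K$ be the set of its countable subsets. The non-empty sets $S \setminus k$, for $k \in K$, have no choice function in $\U$, since one would define by recursion an injection $\omega_1 \to S$. Each model below contains this family and, up to the evident identifications, all functions of $\U$ between its sets. So in each of them Choice fails and well-orderable sets are projective. It remains to check the base theory and the Presentation Axiom.

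(\ref{wrap:f}) Take those $x$ in $\U$ such that the transitive closure of $\{x\}$ contains no singleton of an atom, and declare $a \in a$ for each atom $a$. Each set of $\U$ consisting of such objects is now the extension of exactly one such object, and every extension is a set of $\U$. Hence all axioms of ZF except Foundation carry over from $\U$, and so does the Presentation Axiom.

(\ref{wrap:r}) The pure sets of $\U$ form a model of ZF, so their level $V_{\omega+\omega}$ is a model of Zermelo set theory with Foundation. We show by induction on $k \in \omega$, inside $\U$, that there is $u$ with $[u \neq 0]$ such that $|u|$ maps onto $V_{\omega+k}$ and injects into $V_{\omega+l}$ for some $l \in \omega$. For $k = 0$ take $u = \omega$. Given $u$ for $k$, take $u' = \Pow(\omega \times u)$. By Lemma~\ref{lem:ext}, $|u'|$ maps onto the power set of $|u|$, hence onto $V_{\omega+k+1}$. By Lemma~\ref{lem:pure} it injects into the set of functions $|\omega| \times |u| \to \omega$, hence into some $V_{\omega+l'}$. Thus every member of $V_{\omega+\omega}$ is a surjective image of a member which is in bijection with a set of atoms, and is therefore projective.

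(\ref{wrap:p}) Let $H$ be the class of pure sets $x$ such that the transitive closure of $\{x\}$ is a surjective image of $\Pow(\omega)$. It is transitive, contains $\omega$, $\Pow(\omega)$ and $K$, and is closed under pairs, unions, binary products and subsets. By Lemmas~\ref{lem:ext} and~\ref{lem:pure}, the projective set $|\Pow(\omega \times \omega)|$ both maps onto and injects into $\Pow(\omega)$. So each $a \in H$ is the image of a projective set $Q \subseteq \Pow(\omega)$ under some surjection $\pi$. This gives the Presentation Axiom in $H$.

For Collection, suppose that each $x \in a$ has a witness in $H$. As $Q$ is projective, we can choose for each $r \in Q$ a witness $y_r \in H$ for $\pi(r)$, together with a surjection from $\Pow(\omega)$ onto the transitive closure of $\{y_r\}$. The transitive closure of $\{ y_r \mid r \in Q \}$ is then an image of $Q \times \Pow(\omega)$, so this set of witnesses belongs to $H$.
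\end{proof}

\begin{rem}
The pure sets of $\U$ form a model of full ZF in which well-ordered families have choice functions, the reals cannot be well-ordered, and every set of rank below $\omega+\omega$ is a surjective image of a projective set. Our argument does not provide pure projective covers for sets of arbitrary rank. This is what is missing for an answer to Blass's question in ZF.
\end{rem}

\end{document}
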